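# The optimal Sobolev range for the inhomogeneous biharmonic nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $iu_t+\Delta^2u+\mu\Delta u+K(x)f(u)=0$ on $\mathbb R^N$, where $f$ behaves like $|u|^\alpha u$. Let $s_c$ be the scaling index. For $K\in L^\beta+L^\infty$ with $\beta>\max\{1,N/4\}$, and for every $\alpha>0$, we prove local well-posedness in $H^s$ when $\max\{0,s_c\}\le s\le\min\{4,\,4+N/2-N/\beta\}$. For $K=\lambda|x|^{-b}$ the range extends to $s<4+N/2-b$, provided $f$ is a polynomial or $s<4+\alpha$. The critical case $s=s_c$ is included. Both upper bounds are optimal: beyond them, solutions fail to exist for Schwartz data. The proofs also apply to the second-order equation.

## 1. Introduction

Let $N\ge1$ and $L=\Delta^2+\mu\Delta$ with $\mu\in\{0,\pm1\}$. We consider
$$i\partial_tu+Lu+K(x)f(u)=0,\qquad u(0)=\varphi\in H^s(\mathbb R^N).\tag{1}$$
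We write $m=4$ for the order of $L$. Theorems 1 and 2 and their proofs also hold for $L=-\Delta$, with $m=2$.

Throughout, $\alpha>0$, $\nu=\min\{1,\alpha\}$, and $f:\mathbb C\to\mathbb C$ is $C^1$ in the real sense, with
$$f(0)=0,\qquad f'(0)=0,\qquad |f'(z)-f'(w)|\lesssim(|z|+|w|)^{\alpha-\nu}|z-w|^\nu.\tag{2}$$
The coefficient is complex valued and satisfies
$$K\in L^{N/b,\infty}+L^\infty,\qquad 0\le b<\min\{m,N\}.\tag{3}$$
For $b=0$ this means $K\in L^\infty$. Condition (3) covers $\lambda|x|^{-b}$, and $L^\beta+L^\infty$ with $\beta=N/b$. Put
$$s_c=\frac N2-\frac{m-b}{\alpha},\qquad s^*=m+\frac N2-b .$$

### 1.1 Previous results

Following work of Guzmán and Pastor [GP], Liu and Zhang [LZ] proved local well-posedness of the fourth-order problem for
$$K\in L^\beta+L^\infty,\qquad \beta>\max\{2,N/4\},\qquad 0<s\le2,\qquad s>s_c.$$
Later improvements concern $K=\lambda|x|^{-b}$, $f=|u|^\alpha u$ and $\mu=0$.

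- An, Ryu and Kim [ARK1] treat $s>s_c$ with $s+b<\min\{2+N/2,\,3N/2\}$. Unless $\alpha$ is an even integer they need lower bounds on it, such as $\alpha\ge\lceil s\rceil-2$ for $N\ge3$ and $s>2$. An, Jo and Kim [AJK] prove continuous dependence in $H^s$ if also $\alpha\ge1$.
- The critical case $s=s_c$ is treated in [ARK2] for $s+b<\min\{N,\,2+N/2\}$, with $\alpha$ even or $\alpha>\lceil s\rceil-1$. Jang, An and Kim [JAK] weaken the condition on $\alpha$ for $N\ge3$ and $1\le s<N/2$.

All these results require $s+b<2+N/2$.

For the second-order equation with $K=\lambda|x|^{-b}$, Campos, Correia and Farah [CCF] reach $s+b<\min\{N,1+N/2\}$. See [In] for more general coefficients, and [Le] for $N=3$, $s=s_c=1$, $b<11/6$. Bai, Campos and Ning [BCN] describe the remaining range, up to $s+b<2+N/2$, as open. For $N=1$ and even $\alpha$ they prove well-posedness for $s$ slightly below $5/2-b$, and they show that the flow is not smooth at $s=5/2-b$. For linear potentials in $L^\beta+L^\infty$, optimal regularity results are due to Bai, Lian and Wu [BLW].

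### 1.2 Results

Write $G(u)=Kf(u)$ and $WF(t)=\int_0^te^{i(t-t')L}F(t')\,dt'$. A *solution* on $[0,T]$ is a function $u\in C([0,T];H^s)$ with $G(u)\in L^1(0,T;H^{-N/2})$ and
$$u=\Phi(u):=e^{itL}\varphi+iWG(u).$$

**Theorem 1.** Assume (2) and (3), and let $s\ge\max\{0,s_c\}$. Suppose that one of the following holds.

- **(a)** $s\le m$ and $s<s^*$.
- **(b)** $s=s^*\le m$ and $K\in L^{N/b}+L^\infty$.
- **(c)** $m<s<s^*$, and:
  - $K$ is smooth away from $0$ with $|\nabla^nK(x)|\lesssim_n1+|x|^{-b-n}$ for all $n$, or more generally $K\in\mathcal A_b^\tau$ for some $\tau>s-m$ (see §4.1);
  - $f$ is smooth away from $0$ and positively homogeneous of degree $\alpha+1$;
  - $f$ is a polynomial in $z,\bar z$, or $s<m+\alpha$.

Then (1) is locally well-posed in $H^s$, in the following sense.

1. Each $\varphi\in H^s$ has a maximal solution $u\in C([0,T_{\max});H^s)$. If $s\ge m/2$, it is unique in $C([0,T];H^s)$ for each $T<T_{\max}$. If $s<m/2$, it is unique among solutions in the Strichartz class $S\cap Z$ of §3.1.
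2. If $\varphi_n\to\varphi$ in $H^s$ and $T<T_{\max}(\varphi)$, then $T_{\max}(\varphi_n)>T$ for large $n$, and $u_n\to u$ in $C([0,T];H^s)$.
3. If $T_{\max}<\infty$, then $u(t)$ has no limit point in $H^s$ as $t\uparrow T_{\max}$. If in addition $s>s_c$, then $\|u(t)\|_{H^s}\to\infty$.

**Theorem 2.** Let $T>0$, and let $u\in C([0,T];H^s)$ solve the equation in (1) in the sense of distributions.

- **(i)** If $K=\lambda|x|^{-b}$ with $\lambda\ne0$ and $0<b<\min\{m,N\}$, and if $s\ge s^*$, then $f(u(t,0))=0$ for all $t$.
- **(ii)** If $K(x)=\sum_{k\ge1}k^{-2}\cos(2^kx_1)$, $s>m$ and $\alpha(N/2-s)\le m$, then $f(u)\equiv0$.

**Corollary 3.** Let $m=4$, $f(z)=|z|^\alpha z$ and $s\ge\max\{0,s_c\}$.

- **(A)** Let $\max\{1,N/4\}<\beta\le\infty$ and $b=N/\beta$. Then (1) is locally well-posed in $H^s$ for every $K\in L^\beta+L^\infty$ if and only if
$$s\le\min\{4,\ 4+N/2-N/\beta\}.$$
- **(B)** Let $K=\lambda|x|^{-b}$ with $\lambda\neq0$ and $0<b<\min\{4,N\}$. Suppose that $\alpha$ is an even integer or $\alpha\ge N/2-b$. Then (1) is locally well-posed in $H^s$ if and only if
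$$s<4+N/2-b.$$

**What is new.**

- Compared with [LZ], the bound $s\le2$ is replaced by the optimal one, the condition $\beta>2$ is weakened to $\beta>1$, and the critical case is included.
- Compared with [ARK1, AJK, ARK2, JAK], the barrier $s+b<2+N/2$ is raised by two derivatives, to its optimal position. For $s\le4$ we need no smoothness of $K$ and no lower bound on $\alpha$. For example, the energy-critical problem is covered for all $N\ge5$ and all $0<b<4$.
- For $m=2$, Theorem 1 settles the range described as open in [BCN], in every dimension, for even $\alpha$ and also whenever $s<2+\alpha$. Theorem 2 strengthens non-smoothness at the endpoint to nonexistence.

We do not study $s<\max\{0,s_c\}$, and we do not claim that the condition $s<m+\alpha$ is optimal. We prove continuity of the flow and do not discuss its smoothness. An arXiv version of [CCF] asserts a failure of $C^{\alpha+1}$ smoothness in part of our second-order range.

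We also make no claim about the norms $L^q_tB^s_{r,2}$ used in [LZ]. In the range of [LZ], their solution belongs to our uniqueness class by Sobolev embedding, so the two solutions coincide.

### 1.3 Method

Since $K$ does not depend on time, time differences never act on it. Trading space derivatives for time derivatives goes back to Kato [Ka]. The fractional version is due to Pecher [Pe] and was developed in [NW, LZ, TW], and a critical version of Kato's argument appears in [CFH]. We also use Lorentz spaces, as in [AT, ARK2], and Tao's idea of frequency envelopes [Ta].

The main point is not to require $s$ spatial derivatives in all Strichartz norms. For $s<m$ we use two different Strichartz pairs, one for time differences and one for Littlewood–Paley pieces. Lemma 6 links them frequency by frequency. For $s\ge m$ we place $u_t$ in a Strichartz space with $s-m$ derivatives and recover $u$ by an elliptic estimate.

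## 2. Preliminaries

Let $P_0,P_1,\dots$ be the inhomogeneous Littlewood–Paley projections. The symbol of $P_j$ is supported in $|\xi|\le2^{j+1}$, and for $j\ge1$ also in $|\xi|\ge2^{j-1}$.

Let $g^*$ be the decreasing rearrangement of $|g|$, and put $\mathrm w(\varrho)=\min\{1,\varrho\}^{1/N}$. For $d\ge0$ and $|a|<N/2$, define
$$\|g\|_{\Lambda_d}=\|\mathrm w^dg^*\|_{L^\infty(0,\infty)},\qquad \|g\|_{E^a}=\|\mathrm w^{-a}g^*\|_{L^2(0,\infty)}.$$
Thus $\Lambda_d=L^{N/d,\infty}+L^\infty$, and (3) says that $K\in\Lambda_b$. If $N/p=N/2-a$, then $E^a=L^2\cap L^{p,2}$ for $a\ge0$ and $E^a=L^2+L^{p,2}$ for $a\le0$. With an equivalent translation-invariant norm, $E^a$ is a reflexive Banach space.

The spaces $\Lambda_d$ increase with $d$, and the spaces $E^a$ decrease with $a$. Since $(gh)^*(\varrho)\le g^*(\varrho/2)h^*(\varrho/2)$ and $(|g|^\theta)^*=(g^*)^\theta$, we have
$$\Lambda_d\cdot\Lambda_{d'}\subset\Lambda_{d+d'},\qquad \Lambda_d\cdot E^a\subset E^{a-d},\qquad \||g|^\theta\|_{\Lambda_{\theta d}}=\|g\|_{\Lambda_d}^\theta,\tag{4}$$
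whenever the spaces are defined. The Sobolev–Lorentz embedding and duality give
$$H^a\subset E^a\subset\Lambda_{N/2-a},\qquad E^{-a}\subset H^{-a}\qquad(0\le a<N/2).\tag{5}$$
In particular, $H^s\subset\Lambda_d$ if $s\ge0$, $d>0$ and $d\ge N/2-s$. If $\hat v$ is supported in $|\xi|\le2^{k+1}$ with $k\ge0$, Bernstein's inequality and real interpolation give
$$\|v\|_{E^{a'}}\lesssim2^{k(a'-a)_+}\|v\|_{E^a}\qquad(0\le a,a'<N/2).\tag{6}$$

Let $I=[0,T]$ with $T\le1$. For $0\le a\le m/2$ with $a<N/2$, set
$$S_a=L^{m/a}(I;E^a),\qquad S_a'=L^{m/(m-a)}(I;E^{-a}).$$
We have $\|e^{itL}\|_{L^1\to L^\infty}\lesssim|t|^{-N/m}$ for $0<|t|\le1$; for $m=4$ see [BKS]. Hence [KT, Theorem 10.1] gives the homogeneous and retarded Strichartz estimates in $L^q_tL^{r,2}_x$, for all pairs with $m/q+N/r=N/2$, $q\ge2$ and $r<\infty$. Together with Hölder's inequality in time, these yield
$$\|e^{itL}\varphi+WF\|_{S_a}\lesssim\|\varphi\|_2+\|F\|_{S'_{\tilde a}}\tag{7}$$
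for any two such indices $a,\tilde a$. Moreover $WF\in C(I;L^2)$. Implicit constants never depend on $T$.

**Lemma 4.** If $s\ge\max\{m/2,s_c\}$, then solutions are unique in $C([0,T];H^s)$.

*Proof.* If $s<N/2$, let $d=N/2-s$. Otherwise take $d>0$ so small that $b+\alpha d<\min\{m,N\}$. Put $D=b+\alpha d$. Then $D\le m$, $D<N$, and $H^s\subset\Lambda_d\cap E^{D/2}$.

Let $u,v$ be solutions with the same datum, and let $\eta>0$. After decreasing $T$, both stay within $H^s$-distance $\eta$ of a Schwartz function $\varphi_1$. We have
$$|G(u)-G(v)|\lesssim|K|\big(|u-\varphi_1|^\alpha+|v-\varphi_1|^\alpha\big)|u-v|+|K||\varphi_1|^\alpha|u-v|.$$
Split $G(u)-G(v)$ accordingly, and estimate the two parts in $S'_{D/2}$ and $S'_{b/2}$. By (4) and (7),
$$\|u-v\|_{S_{D/2}}\le\big(C\eta^\alpha+C_{\varphi_1}T^{1-(b+D)/(2m)}\big)\|u-v\|_{S_{D/2}}<\infty.$$
Choosing $\eta$ and then $T$ small gives $u=v$ near $t=0$. A continuation argument finishes the proof. ∎

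Sections 3 and 4 prove the following local statement.

**Proposition 5.** Under the hypotheses of Theorem 1, for each $\varphi_0\in H^s$ there are $T>0$ and an open neighbourhood $\mathcal U$ of $\varphi_0$ such that:

- every $\varphi\in\mathcal U$ has a solution $u$ on $[0,T]$ in the uniqueness class;
- the map $\varphi\mapsto u$ is continuous from $\mathcal U$ to $C([0,T];H^s)$.

If $s>s_c$, then $T$ depends only on an upper bound for $\|\varphi_0\|_{H^s}$.

Theorem 1 follows from this proposition and uniqueness. Local solutions glue to a maximal one. Restarting the solution close to $T_{\max}$ gives assertion 3. For assertion 2, cover the compact set $u([0,T])$ by finitely many neighbourhoods $\mathcal U$, and iterate with the smallest of their existence times.

## 3. The range $0\le s<m$

### 3.1 Exponents and uniqueness

**Case A: $s\le N/2$.** We choose $d,\delta>0$ and $\gamma\ge0$, with $\gamma>0$ if $s>s_c$, such that
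$$D=b+\alpha d,\qquad \ell=(\alpha+1)\delta+\gamma$$
satisfy
$$\begin{gathered}\delta\le\tfrac m2,\qquad \tfrac N2-s\le d+\delta\le\tfrac N2,\qquad D+d<N,\\ \ell<m-s,\qquad D+d+\ell\le m+\tfrac N2-s.\end{gathered}\tag{8}$$
If $s=N/2$, it suffices to take $d=\delta=\gamma$ small.

If $s<N/2$, put $d=N/2-s-\delta$. Then $D+d<N$ means
$$\delta>\delta_0:=\frac N2-s-\frac{N-b}{\alpha+1}.$$
Clearly $\delta_0<N/2-s$. The condition $s\ge s_c$ gives $(\alpha+1)\delta_0\le m-s-N/2$. Also $\delta_0<m/2$: use the first bound if $N\le m$, and the second if $N>m$. So we may choose
$$\max\{0,\delta_0\}<\delta<\min\Big\{\frac N2-s,\ \frac m2,\ \frac{m-s}{\alpha+1}\Big\}.$$
The last inequality in (8) now reads $\gamma\le\alpha(s-s_c)$, and any sufficiently small such $\gamma$ works.

**Case B: $N/2<s<m$.** Put $d=\delta=\ell=0$, $D=b$ and $\gamma=m-b$.

In both cases $D<N$ and $D+\alpha\delta+\gamma\le m$. Define
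$$S=S_{D/2},\qquad S'=S'_{D/2},\qquad Z=L^{m/\delta}(I;\Lambda_d).$$
By (2), (4) and Hölder's inequality in time,
$$\|G(u)-G(v)\|_{S'}\lesssim T^{\gamma/m}(\|u\|_Z+\|v\|_Z)^\alpha\|u-v\|_S.\tag{9}$$
Either $\gamma>0$ or $\delta>0$, so the coefficient on the right tends to zero as the interval shrinks. With (7), this proves uniqueness in $S\cap Z$.

### 3.2 The linear estimate

From now on in this section, $T=2^{-mJ}$ with an integer $J\ge2$. For $\mathcal Y=S$ or $S'$, and for $j\ge J$, define
$$\omega_j(F;\mathcal Y)=\sup_{0<\theta<2^{-mj}}\|F(\cdot+\theta)-F\|_{\mathcal Y([0,T-\theta])}.$$
Put $\omega_j=0$ for $j<J$. For all $j\ge0$, let
$$R_j=(2^{2j}-\Delta)^{-m/2},\qquad \|F\|_{Y_j}=2^{j\ell}\|R_jF\|_{L^{m/\ell}(I;L^2)}.$$

**Lemma 6.** For $F\in S'$ and $j\ge0$,
$$\|P_jWF\|_{S_0\cap S_\delta}+\omega_j(WF;S)\lesssim\omega_j(F;S')+2^{-(m-\ell)(J-j)_+}\|F\|_{Y_j}.$$

*Proof.* For $j<J$, use (7) and
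$$\|P_jF\|_{L^1L^2}\lesssim T^{1-\ell/m}2^{j(m-\ell)}\|F\|_{Y_j}.$$

Let $j\ge J$, $h=2^{-mj}\le T$ and $\Omega=\omega_j(F;S')$. Write $S'=L^p(I;E^{-D/2})$. Then
$$\iint_{t,t'\in I,\ |t-t'|\le h}\|F(t)-F(t')\|_{E^{-D/2}}^p\,dt\,dt'\le2h\,\Omega^p.\tag{10}$$
Put $q=1-h/T$ and
$$A(t)=\frac1h\int_{qt}^{qt+h}F(t')\,dt'.$$
The interval of integration lies in $I$ and contains $t$. Also $hA'(t)=q\,(F(qt+h)-F(qt))$. Jensen's inequality, (10) and a change of variable therefore give
$$\|F-A\|_{S'}+\|F-A(0)\|_{S'([0,h])}+h\|A'\|_{S'}\lesssim\Omega.\tag{11}$$
Furthermore,
$$\|R_jA(t)\|_2\le h^{-1}\int_{I\cap[t-h,t+h]}\|R_jF(t')\|_2\,dt'.$$
Since $0\le\delta\le\ell$, Young's inequality in time gives
$$\sup_{t\in I}\|R_jA(t)\|_2+2^{j\delta}\|R_jA\|_{L^{m/\delta}L^2}\lesssim\|F\|_{Y_j}.\tag{12}$$

*The frequency piece.* Let $z=iL^{-1}P_jA$. Integration by parts in time gives
$$P_jWF=z-e^{itL}z(0)+W\big(P_j(F-A)-z'\big).$$
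For $j\ge2$, the operator $L^{-1}P_j$ is convolution with a kernel of $L^1$ norm $O(h)$. So (11) bounds the argument of $W$ in $S'$ by $C\Omega$. Next, $\|z(t)\|_2\lesssim\|R_jA(t)\|_2$. Hence (6) and (12) give
$$\|z(0)\|_2+\|z\|_{S_0\cap S_\delta}\lesssim\|F\|_{Y_j}.$$
Now (7) gives the bound for $P_jWF$.

*The time difference.* For $0<\theta<h$,
$$WF(t+\theta)-WF(t)=e^{itL}WF(\theta)+W\big(F(\cdot+\theta)-F\big)(t).$$
By (7), it remains to bound $\|WF(\theta)\|_2$. Write
$$WF(\theta)=W(F-A(0))(\theta)+\int_0^\theta e^{itL}A(0)\,dt.$$
The first term is $O(\Omega)$ in $L^2$, by (11) and (7). The symbol of $\int_0^\theta e^{itL}dt$ is bounded by $h$, and by $C|\xi|^{-m}$ for $|\xi|\ge2$. So the second term has $L^2$ norm at most $C\|R_jA(0)\|_2$, and (12) applies. ∎

### 3.3 The nonlinear estimate

Assume $s>0$. Define
$$c_j(u)=2^{js}\big(\|P_ju\|_{S_\delta}+\omega_j(u;S)\big),\qquad \bar c_j(u)=c_j(u)+2^{js}\|P_ju\|_{S_0},$$
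$$\|u\|_X=\|u\|_S+\|c(u)\|_{\ell^2}.$$

We have $\|u\|_Z\lesssim\|u\|_X$. In Case B this follows from $H^s\subset L^\infty$. In Case A we have $2<N/d<\infty$, so the Littlewood–Paley inequality, (6) and (8) give
$$\|u(t)\|_{L^{N/d}}^2\lesssim\sum_j\|P_ju(t)\|_{E^{N/2-d}}^2\lesssim\sum_j2^{2js}\|P_ju(t)\|_{E^\delta}^2.$$
We then apply Minkowski's inequality in time, using $m/\delta\ge2$.

Fix a small $\epsilon\in(0,\min\{s,m-s-\ell\})$. Let
$$(\Gamma c)_j=\sum_{k\ge0}2^{-\epsilon|j-k|}c_k.$$
The operator $\Gamma$ is bounded on $\ell^2$ and preserves positivity.

**Lemma 7.** In Case A,
$$2^{js}\|G(u)\|_{Y_j}\lesssim T^{\gamma/m}\|u\|_Z^\alpha\,(\Gamma c(u))_j.$$
In Case B there is a sequence $(e_j)\in\ell^2$, independent of $u$ and $T$, such that
$$2^{js}\|G(u)\|_{Y_j}\lesssim e_j\|u\|_X^{1+\alpha}.$$

*Proof. Case A.* Write $G(u)=Uu=\sum_kUP_ku$, where $U=Kf(u)/u$, with $U=0$ where $u=0$. The series converges in $E^{-D/2}$ for almost every $t$, and $\|U(t)\|_{\Lambda_D}\lesssim\|u(t)\|_{\Lambda_d}^\alpha$.

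For either choice of sign, put
$$a=\tfrac N2-d\pm\epsilon,\qquad \kappa=m-\ell-(s\pm\epsilon).$$
For small $\epsilon$, (8) gives
$$0<a<\tfrac N2,\quad a-D>-\tfrac N2,\quad 0\le\kappa\le m,\quad a-D\ge-\kappa,\quad (a-\delta)_+\le s\pm\epsilon.$$
By (4), (5) and (6),
$$\|UP_ku\|_{H^{-\kappa}}\lesssim\|U\|_{\Lambda_D}\|P_ku\|_{E^a}\lesssim2^{k(s\pm\epsilon)}\|u\|_{\Lambda_d}^\alpha\|P_ku\|_{E^\delta}.$$
Also $\|R_j\|_{H^{-\kappa}\to L^2}\le2^{j(\kappa-m)}$. Hölder's inequality in time, with $\ell=(\alpha+1)\delta+\gamma$, gives
$$2^{js}\|UP_ku\|_{Y_j}\lesssim T^{\gamma/m}\|u\|_Z^\alpha\,2^{\pm\epsilon(k-j)}c_k(u).$$
Use the upper sign for $k\le j$ and the lower sign for $k>j$, and sum over $k$.

*Case B.* Let $K_1=K\mathbf 1_{\{|K|>K^*(1)\}}$. Then $K-K_1$ is bounded, and $K_1$ vanishes outside a set of measure at most $1$. Thus $K_1\in L^p$ whenever $N/p>b$. Under (b), also $K_1\in L^{N/b}$.

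Under (a), choose $p$ with
$$\max\{b,N/2\}<N/p<\min\{N,\ N/2+m-s\}.$$
Under (b), take $p=N/b$, so that $N/p=N/2+m-s$. In both cases $1<p<2$ and $|K_1|\in L^p\subset H^{s-m}$.

The kernel of $R_j$ is positive, and $H^s\subset L^\infty$. Hence
$$\|R_jG(u(t))\|_2\lesssim\big(\|R_j|K_1|\|_2+2^{-mj}\big)\|u(t)\|_{H^s}^{1+\alpha}.$$
Put $e_j=2^{js}(\|R_j|K_1|\|_2+2^{-mj})$. This sequence is in $\ell^2$ by Plancherel's theorem, because for $0<s<m$,
$$\sum_{j\ge0}2^{2js}(2^{2j}+|\xi|^2)^{-m}\lesssim\langle\xi\rangle^{2(s-m)}.\qquad∎$$

### 3.4 Proof of Proposition 5 for $s<m$

First let $s>0$. Put $c^0_k(\varphi)=2^{ks}\|P_k\varphi\|_2$. For $0<\theta\le2^{-mj}$,
$$\|(e^{i\theta L}-1)P_k\varphi\|_2\lesssim\min\{1,2^{m(k-j)}\}\|P_k\varphi\|_2.$$
So (7) gives $\bar c(e^{itL}\varphi)\lesssim\Gamma c^0(\varphi)$, term by term.

Applying (9) to $u(\cdot+\theta)$ and $u$ gives
$$\omega_j(G(u);S')\lesssim T^{\gamma/m}\|u\|_Z^\alpha\,\omega_j(u;S).$$
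Let $e^T=0$ in Case A, and $e^T_j=2^{-m(J-j)_+}e_j$ in Case B. Lemmas 6 and 7 give, term by term,
$$\bar c(WG(u))\lesssim T^{\gamma/m}\|u\|_X^\alpha\,\Gamma c(u)+\|u\|_X^{1+\alpha}e^T.\tag{13}$$
With $\Theta(T)=T^{\gamma/m}+\|e^T\|_{\ell^2}$, we obtain
$$\begin{gathered}\|e^{itL}\varphi\|_X\lesssim\|\varphi\|_{H^s},\qquad \|WG(u)\|_X\lesssim\Theta(T)\|u\|_X^{1+\alpha},\\ \|W(G(u)-G(v))\|_{S\cap S_0}\lesssim\Theta(T)(\|u\|_X+\|v\|_X)^\alpha\|u-v\|_S.\end{gathered}\tag{14}$$
If $s=0$, take $X=S\cap S_\delta$ and $e^T=0$. Then $X\subset Z$ by (5), and (14) follows directly from (7) and (9).

We now choose $\rho$ and $T$ such that $\|e^{itL}\varphi_0\|_X<\rho/2$ and $\Theta(T)\rho^\alpha$ is below a small fixed constant.

- If $s>s_c$, then $\Theta(T)\to0$ as $T\to0$. Take $\rho=C(1+\|\varphi_0\|_{H^s})$ and then $T$ small.
- If $s=s_c$, we are in Case A with $D,\delta>0$. The time exponents in $X$ are finite, and $\omega_j=0$ once $J>j$. Dominated convergence gives $\|e^{itL}\varphi_0\|_X\to0$ as $T\to0$. Take $\rho$ small and then $T$ small.

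Let $\mathcal U=\{\varphi:\|e^{itL}\varphi\|_X<\rho/2\}$, an open subset of $H^s$. By Fatou's lemma, the ball $\{\|u\|_X\le\rho\}$ is complete in the metric of $S$. By (14), $\Phi$ is a contraction of this ball for each $\varphi\in\mathcal U$. The fixed point $u$ lies in $S\cap Z$, and $\varphi\mapsto u$ is Lipschitz from the $L^2$ norm to $C(I;L^2)$. This completes the case $s=0$.

For $s>0$, (13) shows that $\bar c(u)\in\ell^2$, and that
$$\bar c(u)\le C\Gamma c^0(\varphi)+\eta\Gamma\bar c(u)+C\rho^{1+\alpha}e^T$$
for a constant $\eta$ with $\|\eta\Gamma\|_{\ell^2\to\ell^2}\le1/2$. Iterating this inequality, we get
$$2^{js}\|P_ju\|_{L^\infty L^2}\le C\Big[(1-\eta\Gamma)^{-1}\big(\Gamma c^0(\varphi)+\rho^{1+\alpha}e^T\big)\Big]_j.$$
The right side is an $\ell^2$ sequence that depends continuously on $\varphi\in H^s$. Hence $\sum_jP_ju$ converges in $C(I;H^s)$, uniformly along any sequence of data converging in $\mathcal U$. Together with the $L^2$ Lipschitz bound, this proves that $u\in C(I;H^s)$ and that $u$ depends continuously on $\varphi$. ∎

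## 4. The range $s\ge m$

### 4.1 Multipliers

Let $\Delta_yg=g(\cdot+y)-g$. For $d,\tau\ge0$, define
$$\|g\|_{\mathcal A_d^\tau}=\sup\,|y|^{-r}\|\Delta_y^ng\|_{\Lambda_{d+r}}.$$
The supremum is over $y\ne0$, integers $0\le n\le\lceil\tau\rceil$, and $0\le r\le\min\{n,\tau\}$. Thus $\mathcal A_d^0=\Lambda_d$. These classes increase with $d$ and decrease with $\tau$.

We use the Leibniz formula
$$\Delta_y^n(gv)=\sum_{l=0}^n\binom nl(\Delta_y^lg)\,(\Delta_y^{n-l}v)(\cdot+ly).\tag{15}$$
Splitting $r=rl/n+r(n-l)/n$ and using (4), we get $\mathcal A_d^\tau\cdot\mathcal A_{d'}^\tau\subset\mathcal A_{d+d'}^\tau$.

The pointwise bounds in (c) imply $K\in\mathcal A_b^\tau$ for every $\tau$. Indeed, $M(x)=\max\{1,|x|^{-1}\}$ belongs to $\Lambda_1$, and
$$|\Delta_y^nK(x)|\lesssim|y|^r\sum_{l=0}^nM(x+ly)^{b+r}\qquad(0\le r\le n).$$
If $|y|\ge1$ or $|x|\le2n|y|$, this follows from $|K|\lesssim M^b$. Otherwise it follows from the mean value theorem.

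Put $\sigma=s-m$, and take $d$ and $D=b+\alpha d$ as in Lemma 4. Then $0<D\le m$, with $D=m$ exactly when $s=s_c$. Under (a) or (c) we may assume $D+\sigma<N/2$. For $s<N/2$ this is automatic, and for $s\ge N/2$ it holds for small $d$ because $s<s^*$.

If $\sigma>0$, fix $\tau\in(\sigma,s)$ so close to $\sigma$ that
$$K\in\mathcal A_b^\tau,\qquad D+\tau<N/2,\qquad \tau<\alpha\ \text{ unless $f$ is a polynomial}.$$
If $\sigma=0$, put $\tau=0$ and read $\sigma/\tau$ as $0$.

Let $V(v)=Kf'(v)$, which acts pointwise as a real-linear map. By (2) and (4), for all $d'\ge0$,
$$\|V(v)-V(w)\|_{\Lambda_{b+\alpha d'}}\lesssim(\|v\|_{\Lambda_{d'}}+\|w\|_{\Lambda_{d'}})^{\alpha-\nu}\|v-w\|_{\Lambda_{d'}}^\nu.\tag{16}$$

**Lemma 8.** We have $\|V(v)\|_{\mathcal A_D^\tau}\lesssim\|v\|_{H^s}^\alpha$. If $v$ is a Schwartz function, then $V(v)\in\mathcal A_{D'}^\tau$ for every $D'>b$.

*Proof.* It suffices to bound $g(v)$ in $\mathcal A_{\alpha d}^\tau$, where $g=f'$. For Schwartz $v$, the same argument applies with any $d>0$ and a larger Sobolev index. The term $n=0$ follows from (4) and (5), so assume $\tau>0$ and $n\ge1$.

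By (5) and Plancherel's theorem,
$$\|\Delta_y^{n'}v\|_{\Lambda_{d+r'}}\lesssim\|\Delta_y^{n'}v\|_{H^{s-r'}}\lesssim|y|^{r'}\|v\|_{H^s}\qquad(0\le r'\le\min\{n',s\}).\tag{17}$$

Suppose $f$ is not a polynomial, and let $l_0=\lceil\alpha\rceil-1$. By homogeneity, $|g^{(l)}(z)|\lesssim|z|^{\alpha-l}$ for $l\le l_0$, and $g^{(l_0)}$ is globally Hölder continuous of order $\alpha-l_0$. So, with $\zeta_k=v(x+ky)-v(x)$,
$$g(v(x+ky))=\sum_{l=0}^{l_0}\frac1{l!}\,g^{(l)}(v(x))[\zeta_k,\dots,\zeta_k]+O(|\zeta_k|^\alpha).$$
If $f$ is a polynomial, this holds with $l_0=\alpha$ and no remainder.

Take the $n$-th difference in $k$ at $k=0$. The term $l=0$ vanishes. By the Leibniz formula, the $l$-th term is bounded by a finite sum of expressions
$$C|v(x)|^{\alpha-l}\prod_{i=1}^l|\Delta_y^{n_i}v(x+k_iy)|,\qquad n_i\ge0,\quad n_1+\dots+n_l=n.$$
Apply (17) to the $i$-th factor with $r'=rn_i/n$, and then apply (4). This bounds the expression in $\Lambda_{\alpha d+r}$ by $C|y|^r\|v\|_{H^s}^\alpha$.

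The remainder is bounded by a sum of translates of $C|\Delta_yv|^\alpha$. It satisfies the same estimate, by (17) with $n'=1$ and $r'=r/\alpha<1$. ∎

For $\sigma>0$, let
$$\|v\|_{B^\sigma E^a}^2=\sum_j2^{2j\sigma}\|P_jv\|_{E^a}^2.$$
By convention $B^0E^a=E^a$. Then $B^\sigma E^0=H^\sigma$, and $H^{\sigma+a}\subset B^\sigma E^a$ for $0\le a<N/2$. Set
$$[V]_{D'}=\|V\|_{\Lambda_{D'}}^{1-\sigma/\tau}\,\|V\|_{\mathcal A_{D'}^\tau}^{\sigma/\tau}.$$

**Lemma 9.** If $a,D'\ge0$, $a+\tau<N/2$ and $a-D'>-N/2$, then
$$\|Vv\|_{B^\sigma E^{a-D'}}\lesssim[V]_{D'}\|v\|_{B^\sigma E^a}.$$

*Proof.* For $\sigma=0$ this is (4). Let $\sigma>0$, $n=\lceil\tau\rceil$ and $v_k=P_kv$. For $0\le l\le n$, put $r=\tau l/n$. Then $\|\Delta_y^lV\|_{\Lambda_{D'+r}}\le|y|^r\|V\|_{\mathcal A_{D'}^\tau}$, and by (6),
$$\|\Delta_y^{n-l}v_k\|_{E^{a+r}}\lesssim\min\{1,2^k|y|\}^{n-l}\,2^{kr}\|v_k\|_{E^a}\le2^{k\tau}|y|^{\tau-r}\|v_k\|_{E^a}.$$
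So (15) and (4) give
$$\|\Delta_y^n(Vv_k)\|_{E^{a-D'}}\lesssim(2^k|y|)^\tau\|V\|_{\mathcal A_{D'}^\tau}\|v_k\|_{E^a}.$$

Let $\chi$ be a Schwartz function with $\int\chi=1$ and with $\hat\chi$ supported in $|\xi|\le1/4$. Comparing Fourier transforms shows that, for $j\ge1$,
$$P_jg=(-1)^nP_j\int2^{jN}\chi(2^jy)\,\Delta_y^ng\,dy.$$
Combining this identity with the previous bound, and using (4) directly as well, we obtain for all $j,k\ge0$
$$\|P_j(Vv_k)\|_{E^{a-D'}}\lesssim\min\big\{\|V\|_{\Lambda_{D'}},\ 2^{-\tau(j-k)}\|V\|_{\mathcal A_{D'}^\tau}\big\}\|v_k\|_{E^a}.$$
Finally, $\sum_{l\in\mathbb Z}2^{\sigma l}\min\{A_0,2^{-\tau l}A_1\}\lesssim A_0^{1-\sigma/\tau}A_1^{\sigma/\tau}$. Young's inequality for sequences finishes the proof. ∎

For $\sigma'\in\{0,\sigma\}$, put $\Sigma^{\sigma'}=L^{2m/D}(I;B^{\sigma'}E^{D/2})$. Estimate (7) remains true with $B^\sigma E^a$ in place of $E^a$ and $H^\sigma$ in place of $L^2$. To see this, apply it to each $P_j$ and use Minkowski's inequality.

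**Lemma 10.** Fix $\varphi_0\in H^s$ and $\varepsilon>0$. Let $\eta>0$ be arbitrary if $s>s_c$, and sufficiently small if $s=s_c$. Put $\mathbb B=\{w:\|w-\varphi_0\|_{H^s}\le2\eta\}$. There are $C_*,T_*>0$ such that
$$\|V(w)v\|_{H^\sigma}\le\varepsilon\|v\|_{H^s}+C_*\|v\|_{H^\sigma}\qquad(w\in\mathbb B),\tag{18}$$
and, for $T\le T_*$, measurable $w:I\to\mathbb B$ and $\sigma'\in\{0,\sigma\}$,
$$\|W(V(w)v)\|_{\Sigma^{\sigma'}}+\|W(V(w)v)\|_{L^\infty H^{\sigma'}}\le\varepsilon\|v\|_{\Sigma^{\sigma'}}.\tag{19}$$
If $s>s_c$, then $C_*$ and $T_*$ depend only on $\varepsilon$ and on a bound for $\|\varphi_0\|_{H^s}+\eta$.

*Proof.* Let $D/2\le D'\le D$. Lemma 9 with $a=D/2$, and (7) with $\tilde a=D'-D/2$, give
$$\|W(Vv)\|_{\Sigma^{\sigma'}\cap L^\infty H^{\sigma'}}\lesssim T^{1-D'/m}\sup_t[V(t)]_{D'}\,\|v\|_{\Sigma^{\sigma'}}.\tag{20}$$
For $\sigma'=0$ we used (4) and $\|V\|_{\Lambda_{D'}}\le[V]_{D'}$. Under (a) or (c), Lemma 9 with $a=D'$ also gives
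$$\|Vv\|_{H^\sigma}\lesssim[V]_{D'}\|v\|_{H^{\sigma+D'}}.\tag{21}$$

Suppose $s>s_c$, and take $D'=D<m$. Lemma 8 and (20) give (19). Under (a) or (c), (21) and interpolation of Sobolev norms give (18). Under (b) we have $s=m>b=N/2$ and $K\in L^2+L^\infty$. Then
$$\|V(w)v\|_2\lesssim\|w\|_{H^s}^\alpha(\|v\|_\infty+\|v\|_2),$$
and (18) again follows by Sobolev embedding and interpolation.

Suppose $s=s_c$, so that $D=m$. Let $\eta\le1$, and choose a Schwartz function $\varphi_1\in\mathbb B$. By (16) and Lemma 8,
$$[V(w)-V(\varphi_1)]_m\le C\eta^{\nu(1-\sigma/\tau)}\qquad(w\in\mathbb B),$$
where $C$ depends on $\|\varphi_0\|_{H^s}$ but not on $\eta$ or $\varphi_1$. For small $\eta$, this part contributes at most $\varepsilon/2$ to (18) and (19). The remaining part $V(\varphi_1)$ lies in $\mathcal A_{D'}^\tau$ with $D'=(b+m)/2<m$, and is handled as in the subcritical case. ∎

### 4.2 Proof of Proposition 5 for $s\ge m$

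Let $\Psi(v)=i(Lv+G(v))$. We repeatedly use the identity
$$G(v_1)-G(v_2)=\int_0^1V(v_2+\theta(v_1-v_2))(v_1-v_2)\,d\theta.\tag{22}$$
With the estimates above, it gives $\|\Psi(v)\|_{H^\sigma}\lesssim\|v\|_{H^s}+\|v\|_{H^s}^{1+\alpha}$. It also shows that $\Psi:\mathbb B\to H^\sigma$ is Lipschitz.

Fix $C_0\ge1$ with $\|v\|_{H^s}\le C_0(\|Lv\|_{H^\sigma}+\|v\|_{H^\sigma})$, and apply Lemma 10 with $\varepsilon=1/(8C_0)$. Then (18) and (22) give
$$\|v_1-v_2\|_{H^s}\lesssim\|\Psi(v_1)-\Psi(v_2)\|_{H^\sigma}+(1+C_*)\|v_1-v_2\|_{H^\sigma}\qquad(v_1,v_2\in\mathbb B).\tag{23}$$

Choose $\eta$ and $T\le T_*$ such that $\psi=\Psi(\varphi_0)$ satisfies
$$\|e^{itL}\psi\|_{\Sigma^\sigma}+\|(e^{itL}-1)\psi\|_{L^\infty(I;H^\sigma)}<\varepsilon\eta.\tag{24}$$
If $s>s_c$, take $\eta$ large in terms of $\|\varphi_0\|_{H^s}$. If $s=s_c$, take $\eta$ as in Lemma 10 and then $T$ small. In both cases, decrease $T$ further so that $(1+C_*)T^{1/2}$ is small.

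Let $\mathcal U$ be the open set of all $\varphi$ such that $\|\varphi-\varphi_0\|_{H^s}<\eta$ and $\psi=\Psi(\varphi)$ satisfies (24).

**Existence.** For $\varphi\in\mathcal U$, let $\mathcal X$ be the set of $u\in C(I;L^2)$ with
$$u(0)=\varphi,\qquad \sup_t\|u(t)-\varphi\|_{H^s}\le\eta,\qquad \|u_t\|_{\Sigma^\sigma}\le\eta.$$
This set is nonempty, and its elements take values in $\mathbb B$. By weak compactness, it is complete in the metric of $\Sigma^0\cap L^\infty L^2$.

Let $u\in\mathcal X$. For almost every $x$, the function $t\mapsto u(t,x)$ is absolutely continuous. Hence $\partial_tG(u)=V(u)u_t$, which lies in $L^{2m/D}(I;E^{-D/2})$. So $w=\Phi(u)$ satisfies
$$w_t=e^{itL}\psi+iW(V(u)u_t)\in C(I;H^\sigma).\tag{25}$$
By (19) and (24),
$$\|w_t\|_{\Sigma^\sigma}+\|w_t-\psi\|_{L^\infty H^\sigma}\le2\varepsilon\eta.$$
Integrating $u_t$ and $w_t$ in time shows that $u-\varphi$ and $w-\varphi$ are $O(T^{1/2}\eta)$ in $L^\infty H^\sigma$. Moreover,
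$$iL(w-\varphi)=w_t-\psi-i\big(G(u)-G(\varphi)\big).$$
Therefore (18) and (22) give
$$\sup_t\|w(t)-\varphi\|_{H^s}\le C_0\big(3\varepsilon+C(1+C_*)T^{1/2}\big)\eta\le\eta.$$
Thus $\Phi$ maps $\mathcal X$ into itself. By (22) and (19) with $\sigma'=0$, it is a contraction.

The fixed point satisfies $\Psi(u)=u_t\in C(I;H^\sigma)$ and $u\in C(I;H^\sigma)$. So $u\in C(I;H^s)$ by (23).

**Continuous dependence.** Let $\varphi_n\to\varphi$ in $\mathcal U$. By (7), (19) and (22), $u_n\to u$ in $L^\infty L^2$. By interpolation, $u_n\to u$ in $L^\infty H^{s'}$ for every $s'<s$.

Put $Q_n=V(u_n)-V(u)$. By Lemma 8, $\sup_t[Q_n]_D$ is bounded. By (16) and Lemma 8, $\sup_t[Q_n]_{D+\theta}\to0$ for every $\theta>0$.

Fix a small $\theta$ and split $u_t=P_{>k}u_t+P_{\le k}u_t$. Apply Lemma 9 to the first part with $(a,D')=(D/2,D)$, and to the second with $(a,D')=(D/2+\theta,D+\theta)$. With (6), this gives
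$$\|Q_nu_t\|_{L^{2m/D}B^\sigma E^{-D/2}}\lesssim\|P_{>k}u_t\|_{\Sigma^\sigma}+2^{k\theta}\sup_t[Q_n]_{D+\theta}\,\|u_t\|_{\Sigma^\sigma}.$$
Letting $n\to\infty$ and then $k\to\infty$ shows that the left side tends to zero.

By (25),
$$\partial_t(u_n-u)=e^{itL}\big(\Psi(\varphi_n)-\Psi(\varphi)\big)+iW\big(V(u_n)\partial_t(u_n-u)\big)+iW(Q_nu_t).$$
The first and last terms tend to zero in $\Sigma^\sigma\cap L^\infty H^\sigma$, and the middle term is absorbed using (19). Hence $\Psi(u_n)-\Psi(u)=\partial_t(u_n-u)\to0$ in $L^\infty H^\sigma$. By (23), $u_n\to u$ in $C(I;H^s)$. ∎

This completes the proof of Theorem 1.

## 5. Optimality

**Proof of Theorem 2.** Fix $t\in[0,T]$ and put $g=\int_0^tf(u(t'))\,dt'$. Integrating the equation in time gives
$$Kg=-i(u(t)-u(0))-L\int_0^tu(t')\,dt'\ \in\ H^{s-m}.\tag{26}$$

*(i)* Since $s\ge s^*>N/2$, the functions $u$ and $g$ are continuous. Suppose that $g(0)\ne0$. Take $0\le\chi\in C_c^\infty$ equal to $1$ near $0$ and supported where $\operatorname{Re}(g/g(0))\ge1/2$. By (26),
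$$h=\chi\,|x|^{-b}\operatorname{Re}(g/g(0))\in H^{N/2-b}.$$
Moreover $h\ge0$, and $h\ge\frac12|x|^{-b}$ near $0$.

If $b\le N/2$, this contradicts the embedding $H^{N/2-b}\subset L^{N/b}$.

If $b>N/2$, put $\kappa=b-N/2$. The kernel of $(1-\Delta)^{-\kappa/2}$ is positive, and it is at least $c|x|^{\kappa-N}$ near $0$. So for small $x$,
$$(1-\Delta)^{-\kappa/2}h(x)\gtrsim|x|^{\kappa-N}\int_{|y|\le|x|}|y|^{-b}\,dy\gtrsim|x|^{-N/2}.$$
This contradicts $h\in H^{-\kappa}$.

Hence $g(0)=0$ for every $t$. Differentiating in $t$ proves (i).

*(ii)* If $s<N/2$, then $\alpha(N/2-s)\le m<N/2$. So, whether or not $s<N/2$, Sobolev embedding bounds $|u(t')|^\alpha$ in $L^2_{\rm loc}$, uniformly in $t'$. The chain rule then gives $g\in W^{1,1}_{\rm loc}$.

Let $\chi\in C_c^\infty$ and $h=\chi g$. Then $|\hat h(\xi)|\lesssim\langle\xi\rangle^{-1}$. Put $\xi_k=(2^k,0,\dots,0)$. Since $|2^k-2^l|\ge2^{k-1}$ for $l\ne k$,
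$$\widehat{Kh}(\xi_k)=\frac{\hat h(0)}{2k^2}+O(2^{-k}).$$

On the other hand, $Kh$ has compact support, and by (26) it belongs to $H^\theta$ with $\theta=\min\{1,s-m\}>0$. Hence $\|\Delta_y(Kh)\|_1\lesssim|y|^\theta$. Taking $y=\pi\xi_k/|\xi_k|^2$ gives $\widehat{Kh}(\xi_k)=O(2^{-k\theta})$.

Comparing the two estimates as $k\to\infty$ gives $\int\chi g=\hat h(0)=0$. Since $\chi$ and $t$ are arbitrary, $f(u)\equiv0$. ∎

**Proof of Corollary 3.** Sufficiency follows from Theorem 1. For (B), note that $\alpha\ge N/2-b$ and $s<s^*$ imply $s<4+\alpha$.

For necessity, take a Schwartz datum with $\varphi(0)\ne0$. In (B), Theorem 2(i) excludes a solution when $s\ge s^*$. In (A), if $s>4$, use the bounded coefficient of Theorem 2(ii). If $4+N/2-N/\beta<s\le4$, choose $0<b'<N/\beta$ with $s\ge4+N/2-b'$. Then $|x|^{-b'}\in L^\beta+L^\infty$, and Theorem 2(i) applies. ∎
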